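\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\goes}{\rightsquigarrow}

\begin{document}
\title[An elementary proof of ergodicity]{An elementary proof of
ergodicity for the truncated 3D Navier-Stokes equations with a
degenerate noise}
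\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Romito's theorem: if the noise acts on a
determining set of modes, the Galerkin truncation of the three
dimensional Navier-Stokes equations has a unique invariant measure,
which has full support and is approached at an exponential rate. All
these properties come from one lower bound on the transition
probabilities. The proof uses neither hypoellipticity, nor Malliavin
calculus, nor theorems of geometric control theory.
\end{abstract}
\maketitle

\section{Introduction}

A truncated fluid model, stirred at random on a few Fourier modes,
should have only one statistical steady state, because the non-linear
term carries the randomness to the modes which are not forced. For the
Navier-Stokes equations this was proved by E and Mattingly \cite{EMa} in
dimension two and by Romito \cite{Rom} in dimension three. Romito also
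showed that the invariant measure has full support and that the
convergence to it is exponential. We give an elementary proof of his
results, under the same assumptions.

The proof in \cite{Rom} has two separate halves. H\"ormander's theorem
gives the strong Feller property. The support theorem and the theory of
Lie saturates of Jurdjevic and Kupka \cite{JuKu} give irreducibility,
after an explicit computation of brackets. Later treatments of such
systems obtain the regularity by Malliavin calculus, see Glatt-Holtz
\cite{Gla}, Herzog and Mattingly \cite{HeMa}, and Glatt-Holtz, Herzog
and Mattingly \cite{GHM}. Another route, the closest to ours, combines
the solid controllability of Agrachev and Sarychev \cite{AgSa} with
Sard's theorem and a theorem on images of measures under smooth maps,
see Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS}, Shirikyan
\cite{Shi} and Raqu\'epas \cite{Raq}.

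\smallskip

Our proof rests on two remarks. The first one concerns the usual
obstacle to the control of a quadratic system: the non-linear term
pushes in the direction $B(f,f)$, and one needs the opposite direction
too (see Beauchard and Pozzoli \cite{BePo} for a recent general
account). But if $f$ is a trigonometric polynomial with zero mean, then
$-f$ is a finite sum of translates of $f$. Since the control problem is
invariant under translations, every available displacement can be
reversed, and nothing has to be computed.

The second remark is that this control argument works unchanged in a
Banach space of Lipschitz families of states. We can therefore steer all
the points of a ball towards all the points of another ball at once, in
such a way that the final state is close to the target \textsl{in the
Lipschitz norm}, as a function of the target. By the contraction
principle and the Cameron-Martin formula, the transition probabilities
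are then bounded from below by a multiple of the Lebesgue measure on any
given ball. This bound replaces both the strong Feller property and
irreducibility. It does not give smooth densities, but the theorems do
not need them.

\smallskip

Several ingredients are borrowed. The scaling limit \eqref{limit} and
its iteration go back to \cite{JuKu} and \cite{AgSa}, and we use them in
the form given in \cite{GHM}. Controls depending continuously on the
target appear in \cite{AgSa} and in the uniform saturation of
\cite{GHM}. Compact groups acting without fixed vectors were used to
prove controllability on Lie groups by Bonnard, Jurdjevic, Kupka and
Sallet \cite{BJKS}. Lower bounds by finite dimensional families of
Cameron-Martin shifts are found in Ben Arous and L\'eandre \cite{BAL}.
The last section follows the proof of Harris' theorem by Hairer and
Mattingly \cite{HaMa}. Our contribution is the use of the two remarks
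above to shorten the whole argument.

\smallskip

Section \ref{smain} states the results and deduces the main theorem from
the lower bound. Sections \ref{sfourier} and \ref{slie} make the
assumptions precise, Section \ref{scontrol} proves the lower bound, and
Section \ref{sexp} gives the rate of convergence. Section \ref{sdet}
checks the assumptions when the three lowest modes are forced; it is not
used in the proofs of the theorems.

\section{The main theorem}\label{smain}

Fix a viscosity $\nu>0$ and an integer $N\ge1$, and let
$\K_N=\{\ka\in\Z^3:0<|\ka|_\infty\le N\}$. The state space $U$ consists
of the real divergence-free fields on the torus $(\R/2\pi\Z)^3$ with
frequencies in $\K_N$,
$$
u(\xi)=\sum_{\ka\in\K_N}u_\ka\e^{\im\ka\cdot\xi},\qquad
u_\ka\in\C^3,\quad u_{-\ka}=\overline{u_\ka},\quad \ka\cdot u_\ka=0.
$$
It is a Euclidean space with the norm
$|u|^2=\frac12\sum_{\ka\in\K_N}|u_\ka|^2$. We write $\lambda$ for its
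Lebesgue measure, $U_R$ for the ball $\{|u|\le R\}$ and $V(u)=|u|^2$ for
the energy. The truncated Navier-Stokes equations are
\begin{equation}\label{galerkin}
du_\ka=\Bigl[-\nu|\ka|^2u_\ka
-\im\sum_{\substack{\m,\n\in\K_N\\ \m+\n=\ka}}(\ka\cdot u_\m)\,\Pi_\ka u_\n
\Bigr]dt+dW_\ka,\qquad\ka\in\K_N,
\end{equation}
where $\Pi_\ka$ is the orthogonal projection onto
$\ka^\perp=\{a\in\C^3:a\cdot\ka=0\}$. The Brownian motion $W$ acts only
on the modes of a set $\NN\subset\K_N$. We denote by $P_t(x,\cdot)$ the
law at time $t$ of the solution started at $x\in U$.

\begin{theorem}[Romito \cite{Rom}]\label{main}
Let the noise be as in Section \ref{snoise}, and let $\NN$ be a
determining set of indices (see Section \ref{slie}). Then
\eqref{galerkin} has exactly one invariant probability measure $\pi$,
and $\pi(A)>0$ for every non-empty open set $A\subset U$.
\end{theorem}

The theorem follows from the next estimate, which is proved in Section
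\ref{scontrol}.

\begin{proposition}\label{lower}
Under the same assumptions, for every $R>0$ there are $T>0$ and $c>0$
such that
$$
P_T(x,A)\ge c\,\lambda(A\cap U_R)
$$
for all $x\in U_R$ and all Borel sets $A\subset U$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is the usual Krylov-Bogoliubov argument. By Lemma \ref{energy}
the semigroup is Feller, and the integral of $V$ with respect to
$\frac1t\int_0^tP_s(0,\cdot)\,ds$ is at most a constant $K$. These
measures are therefore tight, and any weak limit point $\pi$ as
$t\to\infty$ is invariant and satisfies $\int V\,d\pi\le K$.

Let $\mu$ be any non-zero finite invariant measure. For each $R$,
Proposition \ref{lower} gives
$$
\mu(A)=\int P_T(x,A)\,\mu(dx)\ge c\,\mu(U_R)\,\lambda(A\cap U_R).
$$
Taking $R$ large, we see that $\mu(A)>0$ whenever $\lambda(A)>0$. In
particular $\mu$ charges every non-empty open set, and two such measures
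cannot be mutually singular.

Suppose that $\pi'\ne\pi$ is another invariant probability, and let
$\pi-\pi'=\mu^+-\mu^-$ be the Jordan decomposition. We also have
$\pi-\pi'=\mu^+P_t-\mu^-P_t$, so $\mu^\pm P_t\ge\mu^\pm$ by minimality
of the Jordan decomposition. Equality holds because the masses are the
same. Thus $\mu^+$ and $\mu^-$ are non-zero, invariant and mutually
singular, a contradiction.
\end{proof}

The same estimate gives the rate of convergence, as we show in Section
\ref{sexp}.

\begin{theorem}[Romito \cite{Rom}]\label{rate}
Under the same assumptions there are $C,\rho>0$ such that, for all
$x\in U$ and $t>0$,
$$
\sup_{|\varphi|\le1+V}\Bigl|P_t\varphi(x)-\int\varphi\,d\pi\Bigr|
\le C\e^{-\rho t}\bigl(1+V(x)\bigr).
$$
\end{theorem}

The proofs of both theorems apply as they stand if $\K_N$ is replaced by
any of its symmetric subsets, for instance by a Euclidean ball.

\section{The truncated equations}\label{sfourier}

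\subsection{Assumptions on the noise}\label{snoise}

The space of forced directions is
$$
H=\{u\in U:u_\ka=0\text{ unless }\ka\in\NN\cup(-\NN)\}.
$$
As in \cite[Section 3.1]{Rom}, the noise acts on all four real
components of each forced mode. That is, $W$ is a Brownian motion in $H$
whose covariance $Q$ is invertible on $H$. We do not need $Q$ to be
diagonal. We write $\sigma^2$ for the trace of $Q$ and set
$K=\sigma^2/(2\nu)$.

\subsection{The drift and its symmetries}

Let $\Pi$ be the $L^2$-orthogonal projection onto $U$. Equation
\eqref{galerkin} reads $du=F(u)\,dt+dW$, where
$$
F(u)=\nu\Delta u+B(u,u),\qquad
B(u,v)=-\tfrac12\Pi\bigl[(u\cdot\nabla)v+(v\cdot\nabla)u\bigr].
$$
The map $B$ is bilinear and symmetric. Since
$\int u\cdot(u\cdot\nabla)u=0$ for divergence-free fields,
\begin{equation}\label{dissip}
\langle B(u,u),u\rangle=0,\qquad\langle F(u),u\rangle\le-\nu|u|^2.
\end{equation}

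The translation $(\tau_yu)(\xi)=u(\xi+y)$ multiplies $u_\ka$ by
$\e^{\im\ka\cdot y}$. It is an isometry of $U$, and
\begin{equation}\label{symm}
\tau_yH=H,\qquad\tau_yB(u,v)=B(\tau_yu,\tau_yv),\qquad
\tau_yF(u)=F(\tau_yu).
\end{equation}
Consider the grid $\Gamma=\frac{2\pi}{N+1}\{0,1,\dots,N\}^3$. Every
$\ka\in\K_N$ has a coordinate which is not a multiple of $N+1$, so
$\sum_{y\in\Gamma}\e^{\im\ka\cdot y}=0$. Hence
\begin{equation}\label{minus}
-u=\sum_{y\in\Gamma\setminus\{0\}}\tau_yu\qquad\text{for all }u\in U.
\end{equation}

\subsection{The solutions}

We recall the continuous dependence of the solutions of an ordinary
differential equation on the data.

\begin{lemma}\label{stab}
Let $X$ be a Banach space. Let $\Phi,\Phi_n:X\to X$ be Lipschitz on
bounded sets, with $\Phi_n\to\Phi$ uniformly on bounded sets, and let
$\zeta_n\to\zeta$ in $C([0,T];X)$. If the equation
$u(t)=\zeta(t)+\int_0^t\Phi(u)\,ds$ has a solution on $[0,T]$, then so
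does $u_n(t)=\zeta_n(t)+\int_0^t\Phi_n(u_n)\,ds$ for large $n$, and
$u_n\to u$ uniformly.
\end{lemma}

\begin{proof}
By Picard iteration, $u_n$ exists and is unique as long as it stays
bounded. Let $L$ be a Lipschitz constant of $\Phi$ on the ball of radius
$1+\sup\|u\|$. As long as $\|u_n-u\|\le1$ we have
$\|u_n(t)-u(t)\|\le\varepsilon_n+L\int_0^t\|u_n-u\|\,ds$, with
$\varepsilon_n\to0$. Gronwall's lemma gives the bound
$\varepsilon_n\e^{LT}$. For large $n$ this is less than $1$, and so it
holds up to time $T$.
\end{proof}

For $x\in U$ and a continuous path $w$ in $H$, let $S_t(x,w)$ be the
solution of $u(t)=x+w(t)+\int_0^tF(u)\,ds$. It exists for all times:
by \eqref{dissip}, $v=u-w$ satisfies
$$
\tfrac{d}{dt}|v|^2=2\langle F(v+w),v\rangle\le C_w(1+|v|^2)
$$
on each bounded interval. By Lemma \ref{stab}, $S_t$ is continuous in
$(x,w)$. The solution of \eqref{galerkin} started at $x$ is $S_t(x,W)$.

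\begin{lemma}\label{energy}
The semigroup $P_t$ is Feller, and
$P_tV\le\e^{-2\nu t}V+(1-\e^{-2\nu t})K$.
\end{lemma}

\begin{proof}
The first claim follows from the continuity of $S_t$. By It\^o's formula
and \eqref{dissip}, $\e^{2\nu t}|u(t)|^2$ is at most
$|x|^2+\sigma^2\int_0^t\e^{2\nu s}\,ds$ plus a local martingale started
at $0$. Localisation and Fatou's lemma give the second claim.
\end{proof}

\section{The constant fields of the Lie algebra}\label{slie}

Let $\Lie$ be the Lie algebra of vector fields on $U$ generated by $F$
and by the constant fields with values in $H$. Following
\cite[Sections 4 and 5]{Rom}, we say that $\NN$ is a
\textsl{determining set of indices} if $\Lie$ contains all the constant
vector fields.

\begin{lemma}\label{algebra}
Let $E$ be the smallest linear subspace of $U$ such that $H\subset E$
and $B(E,E)\subset E$. The constant fields in $\Lie$ are exactly those
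with values in $E$. In particular, $\NN$ is determining if and only if
$E=U$.
\end{lemma}

\begin{proof}
For constant fields $v$, $w$ we have $[v,[w,F]]=2B(v,w)$. So the
constant fields in $\Lie$ form a subspace which contains $H$ and is
closed under $B$, and this subspace contains $E$.

Conversely, by \eqref{symm} the space $\tau_{-y}E$ contains $H$ and is
closed under $B$. Hence it contains $E$, that is, $\tau_yE\subset E$.
For $v\in E$ it follows that
$\Delta v=\sum_j\partial_{y_j}^2\tau_yv\big|_{y=0}\in E$, and so
$F(E)\subset E$. The smooth vector fields tangent to $E$ form a Lie
algebra, which thus contains $\Lie$. A constant field tangent to $E$ has
its value in $E$.
\end{proof}

The lemma also shows that the assumption on $\NN$ is necessary in
Theorem \ref{main}. Indeed, the solution started at $0$ stays in $E$, so
the Krylov-Bogoliubov argument produces an invariant measure carried by
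$E$.

\section{An example of a determining set}\label{sdet}

Lemma \ref{algebra} gives a quick derivation of the addition rule and of
the example in \cite{Rom}. Let $E_\ka$ be the space of those
$a\in\ka^\perp$ for which $a\e^{\im\ka\cdot\xi}\in E+\im E$, and call
$\ka\in\K_N$ \textsl{full} if $E_\ka=\ka^\perp$. The indices in
$\NN\cup(-\NN)$ are full, and $\NN$ is determining if all indices are
full. The space $E+\im E$ is closed under the complex bilinear extension
of $B$. Hence, if $\m$, $\n$ and $\ka=\m+\n$ are in $\K_N$,
\begin{equation}\label{product}
a\in E_\m,\ b\in E_\n\quad\Longrightarrow\quad
\Pi_\ka\bigl((a\cdot\n)b+(b\cdot\m)a\bigr)\in E_\ka.
\end{equation}

\begin{lemma}\label{sum}
Let $\m$ and $\n$ be full and linearly independent, with
$\ka=\m+\n\in\K_N$. Then $\m\times\n\in E_\ka$. If moreover
$|\m|\ne|\n|$, then $\ka$ is full.
\end{lemma}

\begin{proof}
Put $z=\m\times\n$ and $b=z\times\n$ in \eqref{product}. The choice
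$a=z$ gives $-|z|^2z\in E_\ka$. The choice $a=z\times\m$ gives
$|z|^2\Pi_\ka(z\times(\n-\m))\in E_\ka$. The scalar product of the
second vector with $z\times\ka$ is $|z|^4(|\n|^2-|\m|^2)$, so it is not
a multiple of $z$ when $|\m|\ne|\n|$.
\end{proof}

\begin{proposition}
If $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ belong to $\NN$, then $\NN$ is
determining.
\end{proposition}

\begin{proof}
As in \cite{Rom}, we pass through the corners of the unit cube. Let
$\p_1,\p_2,\p_3$ be unit vectors on the three axes, in any order and
with any signs, and let $\p$ be their sum. By Lemma \ref{sum},
$\p_3\in E_{\p_1+\p_2}$. Taking $\m=\p_1+\p_2$, $\n=a=\p_3$ and
$b=\p_1-\p_2$ in \eqref{product}, we get $\p_1-\p_2\in E_\p$. Likewise
$\p_2-\p_3\in E_\p$, so $\p$ is full. By Lemma \ref{sum}, $\p-\p_3$ is
full too. This settles the indices with $|\ka|_\infty=1$.

For the other indices off the axes, we use induction on $\sum_j|k_j|$.
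Choose $j$ with $|k_j|\ge2$, let $\n$ be the unit vector on the $j$-th
axis with the sign of $k_j$, and apply Lemma \ref{sum} to $\n$ and to
$\m=\ka-\n$, which is again off the axes. Finally, if $\ka$ lies on an
axis, apply the lemma to a unit vector $\n$ on another axis and to
$\m=\ka-\n$.
\end{proof}

\section{The control problem}\label{scontrol}

We first prove approximate controllability for families of states which
depend on a parameter. Then we take as parameter the pair formed by the
initial state and the target, and obtain Proposition \ref{lower}.

\subsection{Control of Lipschitz families}

Let $D$ be a compact metric space. Let $X$ be the Banach space of
Lipschitz maps $f:D\to U$, with the norm $\|f\|=\sup|f|+\Lip(f)$, and
let $X_H$ be the subspace of maps with values in $H$. We identify $U$
with the constant maps. The operators $\Delta$, $\tau_y$ and $B$ act on
$X$ pointwise, as bounded linear or bilinear maps. So $F:X\to X$ is
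Lipschitz on bounded sets, and \eqref{symm} and \eqref{minus} hold in
$X$, with $X_H$ in place of $H$.

A \textsl{control} is a continuous piecewise affine path
$h:[0,T]\to X_H$ with $h(0)=0$, where $T>0$ is arbitrary. The controlled
equation in $X$ is
\begin{equation}\label{controlled}
u(t)=u_0+h(t)+\int_0^tF(u(s))\,ds.
\end{equation}
We write $u_0\goes u_1$ if $u_1$ is in the closure of the set of final
states $u(T)$, taken over all the controls for which the solution exists
on $[0,T]$. This relation is transitive, because controls can be
concatenated and, by Lemma \ref{stab}, the final state for a given
control depends continuously on the initial state.

\begin{theorem}\label{control}
If $\NN$ is determining, then $u_0\goes u_1$ for all $u_0,u_1\in X$.
\end{theorem}

\begin{proof}
We have to show that the set
$$
G=\{f\in X:u\goes u+f\text{ for every }u\in X\}
$$
is the whole of $X$. By transitivity, $G$ is closed under sums. By
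\eqref{symm}, $\tau_y$ maps controlled trajectories to controlled
trajectories, so $\tau_yG\subset G$. It follows from \eqref{minus} that
$-f\in G$ whenever $f\in G$.

Now let $u,f\in X$ and $g\in X_H$. As $n\to\infty$, the vector field
$$
v\mapsto n^{-2}F(v+nf)+g
=B(f,f)+g+n^{-1}\bigl(\nu\Delta f+2B(f,v)\bigr)+n^{-2}F(v)
$$
tends to the constant $B(f,f)+g$, uniformly on bounded sets. By Lemma
\ref{stab}, its integral curve $v_n$ with $v_n(0)=u$ exists on $[0,1]$
for large $n$, and converges. The path $t\mapsto v_n(n^2t)+nf$ solves
\eqref{controlled} on $[0,n^{-2}]$ with the control $h(t)=n^2tg$. Thus
\begin{equation}\label{limit}
u+nf\goes v_n(1)+nf,\qquad\lim_{n\to\infty}v_n(1)=u+B(f,f)+g.
\end{equation}
With $f=0$, this shows that $X_H\subset G$. With $g=0$ and $f\in G$, we
have $\pm nf\in G$, so
$$
u\goes u+nf\goes v_n(1)+nf\goes v_n(1),
$$
and in the limit $B(f,f)\in G$. By polarisation,
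\begin{equation}\label{polar}
2B(f,f')=B(f+f',f+f')-B(f,f)-B(f',f')\in G\qquad\text{if }f,f'\in G.
\end{equation}

Finally, let $E'$ be the set of $v\in U$ such that $\varphi v\in G$ for
every Lipschitz function $\varphi:D\to\R$. It is a linear subspace and
it contains $H$. It is closed under $B$, by \eqref{polar} with
$f=\frac12\varphi v$ and $f'=v'$, where $v,v'\in E'$. Lemma
\ref{algebra} gives $E'=U$. Every element of $X$ is a finite sum of maps
of the form $\varphi v$, so $G=X$.
\end{proof}

\subsection{The lower bound on the transition probabilities}

\begin{proof}[Proof of Proposition \ref{lower}]
Apply Theorem \ref{control} with
$$
D=U_R\times U_{R+1},\qquad u_0(x,a)=x,\qquad u_1(x,a)=a.
$$
We obtain a time $T$ and a control $h$ such that
$\|u(T)-u_1\|<\frac12$. By Lemma \ref{stab} there is $\delta>0$ such
that the solution still exists, and this inequality still holds, when
$h$ is replaced by $w+h$, for any $w\in C([0,T];H)$ with
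$\sup|w|\le\delta$. Let $h_{x,a}(t)\in H$ be the value of $h(t)$ at the
point $(x,a)$.

Fix such a $w$ and a point $x\in U_R$, and define
$$
\psi(a)=S_T(x,w+h_{x,a}),\qquad a\in U_{R+1}.
$$
Evaluating \eqref{controlled} at $(x,a)$, we see that $\psi(a)$ is the
value at $(x,a)$ of the final state driven by $w+h$. So the map
$a\mapsto\psi(a)-a$ is bounded by $\frac12$ and $\frac12$-Lipschitz. For
each $z\in U_R$, the map $a\mapsto z+a-\psi(a)$ is then a contraction of
$U_{R+1}$ into itself, and its fixed point satisfies $\psi(a)=z$. Hence
$A\cap U_R\subset\psi(\psi^{-1}(A))$. Since $\psi$ is $2$-Lipschitz, it
increases the Lebesgue measure at most by the factor $2^{\dim U}$, and
therefore
\begin{equation}\label{volume}
\lambda\{a\in U_{R+1}:S_T(x,w+h_{x,a})\in A\}
\ge2^{-\dim U}\lambda(A\cap U_R).
\end{equation}

On the other hand, for each $(x,a)\in D$ the Cameron-Martin formula
gives
$$
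P_T(x,A)=\EE\bigl[\one_A\bigl(S_T(x,W+h_{x,a})\bigr)\,Z_{x,a}\bigr],
$$
where
$$
\log Z_{x,a}=-\int_0^T\langle Q^{-1}\dot h_{x,a},dW\rangle
-\frac12\int_0^T\langle Q^{-1}\dot h_{x,a},\dot h_{x,a}\rangle\,dt.
$$
The functions $\dot h_{x,a}$ are uniformly bounded step functions on a
common partition, so the stochastic integral is a finite sum of
increments of $W$ with bounded coefficients. On the event
$\Omega_\delta=\{\sup_{[0,T]}|W|\le\delta\}$ we thus have
$Z_{x,a}\ge c_0$, with a constant $c_0>0$ independent of $(x,a)$. We
restrict the expectation to $\Omega_\delta$ and integrate over
$a\in U_{R+1}$. By Fubini's theorem and \eqref{volume},
$$
\lambda(U_{R+1})\,P_T(x,A)\ge
c_0\,\PP(\Omega_\delta)\,2^{-\dim U}\lambda(A\cap U_R).
$$
This is the required bound, because a Brownian motion stays in a given
ball around its starting point up to time $T$ with positive probability.
\end{proof}

\section{The rate of convergence}\label{sexp}

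Lemma \ref{energy} and Proposition \ref{lower} are the two hypotheses of
Harris' theorem. To keep the paper self-contained we include the
argument, following \cite{HaMa}.

\begin{proof}[Proof of Theorem \ref{rate}]
Take $T$ and $c$ from Proposition \ref{lower} with $R^2=4K$, and set
$\gamma=\e^{-2\nu T}$, $\alpha=c\,\lambda(U_R)$ and $b=2K/\alpha$. For a
signed measure $\mu$, let $\|\mu\|_b=\int(b+V)\,d|\mu|$.

Let $x,y\in U$ and $s=V(x)+V(y)$. By Lemma \ref{energy},
$$
\|P_T(x,\cdot)-P_T(y,\cdot)\|_b\le2b+\gamma s+2(1-\gamma)K.
$$
If $s\ge4K$, the right-hand side is at most $2b+\frac{1+\gamma}2s$. If
$s<4K$, then $x,y\in U_R$ and the two measures have a common part of
mass $\alpha$, which cancels. We may then subtract $2\alpha b$ from the
right-hand side, and what remains is at most $(2-\alpha)b+\gamma s$. In
both cases
\begin{equation}\label{contract}
\|P_T(x,\cdot)-P_T(y,\cdot)\|_b\le\theta\bigl(2b+V(x)+V(y)\bigr),
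\end{equation}
where
$$
\theta=\max\Bigl\{\frac{b+(1+\gamma)K}{b+2K},\ 1-\frac\alpha2,\
\gamma\Bigr\}<1.
$$

If $\mu\ne0$ has total mass zero, then
$$
\mu P_T=\frac1{\mu^+(U)}\iint\bigl(P_T(x,\cdot)-P_T(y,\cdot)\bigr)\,
\mu^+(dx)\,\mu^-(dy),
$$
and \eqref{contract} yields $\|\mu P_T\|_b\le\theta\|\mu\|_b$. Write
$t=nT+r$ with $0\le r<T$, and apply this inequality $n$ times, starting
from $\mu=P_r(x,\cdot)-\pi$. Since $P_rV\le V+K$ and
$\int V\,d\pi\le K$,
$$
\|P_t(x,\cdot)-\pi\|_b\le\theta^n\bigl(2b+2K+V(x)\bigr).
$$
The weights $b+V$ and $1+V$ are comparable, so the theorem holds with
$\rho=-T^{-1}\log\theta$.
\end{proof}

\end{document}
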